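\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}\newcommand{\sT}{\mathsf T}
\newcommand{\W}{\mathrm W}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}\DeclareMathOperator{\supp}{supp}

\begin{document}
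\title{The index of projective families of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index theorem of Mathai, Melrose and Singer is extended to projective families of elliptic Fourier integral operators, with no torsion hypothesis on the twisting class. For operators between two fibrations the result is a families version of the Atiyah--Weinstein formula in twisted $K$--theory. It also gives an index theorem for every pseudodifferential algebra bundle in the sense of Mathai and Melrose, where there need be no underlying fibration. The twisting classes of such bundles are then determined. A class occurs exactly when some non-zero multiple of it is a cup product of classes of degrees one and two with coefficients in dual local systems of lattices.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we compute the index, in twisted $K$--theory, of a projective family of elliptic Fourier integral operators. The parameter space is a closed manifold $X$ with a cocycle $\theta$ representing a class $\Theta\in H^3(X;\Z)$. Locally in $X$ such a family $P$ is an ordinary one, acting from $L^2(Z^+;V^+)$ to $L^2(Z^-;V^-)$, where the $V^\pm$ are bundles of finite rank over closed manifolds $Z^\pm$. The local Hilbert spaces are patched by unitary Fourier integral operators which satisfy the cocycle condition up to the factor $\theta$. We call the resulting objects $\cH^\pm$ \emph{Fourier bundles}, and say that they are \emph{geometric} if the patching operators are induced by diffeomorphisms, so that they come from fibrations $M^\pm\to X$. The main result, Theorem~\ref{main}, is the equality
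\[
\ind_a(P)=(\pi_N)_![E_P]\quad\text{in }K^0(X,\theta),
\]
where $E_P$ is a twisted vector bundle built from principal symbols, over a bundle of closed manifolds $\pi_N\colon N\to X$. It holds in each of the following cases.
\begin{itemize}
\item[(a)] $\cH^+=\cH^-$ is an arbitrary Fourier bundle. Then $N$ is the fibrewise mapping torus of the contact transformation $\chi$ underlying $P$.
\item[(b)] $\cH^+$ and $\cH^-$ are geometric, for possibly different fibrations. Then $N$ is the union of the two coball bundles, glued by $\chi$.
\end{itemize}
For two unrelated Fourier bundles the theorem still computes the difference of the indices of any two elliptic families. Nothing more is possible in terms of symbols: we give an example in which the index itself is not determined by the data modulo smoothing operators.

The theorem of Mathai, Melrose and Singer \cite{MMS1}, which extends that of Atiyah and Singer \cite{AS}, is case (b) with $M^+=M^-$, $\chi$ the identity and $\Theta$ torsion. The same authors treated decomposable classes in \cite{MMS2}. Benameur and Gorokhovsky \cite{BG} proved a local formula for fibrations on which $\Theta$ becomes torsion, and Carrillo Rouse and Wang \cite{CRW} allowed arbitrary twistings, with coefficients of infinite rank, for fibrations and foliations. All of this work concerns pseudodifferential operators along actual fibres or leaves. Mathai and Melrose \cite{MM} introduced general bundles of pseudodifferential algebras, showed that their structure group consists of projective Fourier integral operators, and gave examples which come from no fibration. Case (a) supplies the index theorem for all of these bundles.

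When $X$ is a point the question is that of Atiyah and Weinstein \cite{We}. It was answered by Epstein and Melrose \cite{EM} for contact self-maps and by Leichtnam, Nest and Tsygan \cite{LNT} for two manifolds; see also \cite{Ep,BLTW}. For families, Cren and Rezaei \cite{CR} have computed the index of Toeplitz operators on a contact fibration. The work closest to ours is that of Deeley, Goffeng, Masters and Rezaei \cite{DGMR}, who prove the mapping torus formula in untwisted $K$--theory for a fibrewise contact self-map. They use formal Szeg\H o projections and allow arbitrary contact fibres and groupoid actions, which we do not. The untwisted form of (a) is the counterpart for cosphere bundles of their Theorem~3, and we do not claim that formula as new. The additions here are the twisted theorem for all Fourier bundles, and the $K$--theoretic formula for families acting between different fibrations, which we believe to be new even when $\theta=1$.

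Since no condition is placed on $\Theta$, one may ask whether every class occurs. Mathai and Melrose expected that the twistings of Freed, Hopkins and Teleman do not. Murray and Stevenson \cite{MS} showed that a bundle gerbe on a finite-dimensional fibre bundle, with connected fibres and simply connected base, is torsion, and Roberts \cite{Ro} obtained further restrictions for lifting gerbes. Theorem~\ref{range} gives a necessary and sufficient condition over any closed base: $\Theta$ is the class of a Fourier bundle if and only if a non-zero multiple of it has the form $\langle\alpha\cup\beta\rangle$, with $\alpha\in H^1(X;L^*)$ and $\beta\in H^2(X;L)$ for a local system of lattices $L$.

The proof of the index theorem is semiclassical, as is the proof in \cite{MMS2}. The index of $P$ is the spectral flow of a self-adjoint family over $X\times\R$. After $P$ has been cut off at low frequencies, the symbol of this family crosses a fixed level along a hypersurface, and that hypersurface is $N$. The problem is thereby moved to a family of open symplectic manifolds, where it is solved by quantizing the Thom class of the diagonal. The passage from a deformation to a map in $K$--theory is that of Connes and Higson \cite{CH}. The reduction to a Bott element and a harmonic oscillator follows ideas of \cite{At,ENN,Hi}; a duality argument is also used in \cite{DGMR}. Gluing two quantizations by a Fourier integral operator is the starting point of \cite{LNT}.

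Section~\ref{review} collects the background and defines the symbol bundle. The analytic and topological indices are defined in Sections~\ref{analytic} and~\ref{topological}. The semiclassical index is computed in Section~\ref{semiclassical}, and the main theorem is deduced in Section~\ref{proof}. Section~\ref{chern} gives the cohomological formula and Section~\ref{classes} determines the twisting classes.

\section{Review of twisted $K$--theory and Fourier integral operators}\label{review}

\subsection{Twisted $K$--theory}\label{twisted}

Let $X$ be closed and connected, with a finite good cover $\{X_a\}$ and a smooth $\mathrm U(1)$--valued \v Cech cocycle $\theta_{abc}$ of class $\Theta$. A \emph{twisted bundle} over a space $Y\to X$ consists of Hermitian or Hilbert bundles $E_a$ over the preimages of the $X_a$, and strongly continuous unitary isomorphisms $g_{ab}\colon E_b\to E_a$ with $g_{ab}g_{bc}=\theta_{abc}g_{ac}$. Those of finite rank are the projective vector bundles of \cite{MMS1}. The homomorphisms between two twisted bundles form an untwisted bundle. For a twisted bundle $\cH$ of infinite rank put
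\[
K^*_c(Y,\theta)=K_*\bigl(C_0(Y,\cK(\cH))\bigr).
\]
Different choices of $\cH$ are identified by the Morita bimodules $\cK(\cH,\cH')$. A twisted bundle $E$ of finite rank gives a map $\alpha\mapsto\alpha\cdot E$ from $K_c^*(Y)$ to $K^*_c(Y,\theta)$, and a class $[E]$ if $Y$ is compact.

Let $(\sT,\omega)$ be a symplectic vector bundle with a compatible complex structure $J$ and metric $\omega(\cdot,J\cdot)$. Let $\Lambda=\Lambda^*\overline{\sT}$, with grading operator $\eps$, and put
\[
c(w)=\bar w\wedge{}+(\bar w\wedge{})^*,\qquad w\in\sT .
\]
We $K$--orient $\sT$ by the Thom class $(\Lambda^{\rm ev},\Lambda^{\rm odd},c)$. On a cotangent bundle $\omega=\sum d\zeta_j\wedge dz_j$. We $K$--orient $\R$ by the class $\mathbf t\in K_c^1(\R)$ of the unitary function
\begin{equation}\label{g}
1+g=e^{2\pi i\psi},
\end{equation}
where $\psi$ is smooth and non-decreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

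A $K$--oriented map has a Gysin map in twisted $K$--theory, and these maps are functorial \cite{CW}. For a $K$--oriented submersion $\pi\colon Y'\to Y$, the Gysin map is constructed from a fibrewise embedding in $Y\times\R^m$ by composing the Thom isomorphism, extension from a fibrewise tubular neighbourhood and Bott periodicity. Each step makes sense with coefficients in a $C_0(Y)$--algebra $A$. There is therefore a map
\begin{equation}\label{gysin}
\pi_!\colon K_*(\pi^*A)\longrightarrow K_*(A),\qquad \pi^*A=C_0(Y')\otimes_{C_0(Y)}A,
\end{equation}
which is natural for $C_0(Y)$--linear homomorphisms.

\subsection{Fourier bundles}

Let $Z$ be a closed manifold of dimension $n\ge1$ and $V\neq0$ a Hermitian bundle on it. We write $L^2(Z;V)$ for the half-densities with values in $V$. Fourier integral operators will always be classical and associated to homogeneous canonical diffeomorphisms; see \cite[Chapter 25]{Ho}. A family of them is smooth if the phase functions, symbols and smoothing remainders depend smoothly on the parameters. In order zero such a family and its adjoint are strongly continuous, though usually not norm continuous.

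\begin{definition}
A \emph{Fourier bundle} is a twisted bundle $\cH$ over $X$, with $\cH_a=X_a\times L^2(Z;V)$, whose transition maps $F_{ab}$ are smooth families of unitary Fourier integral operators of order zero. It is \emph{geometric} if the $F_{ab}$ are induced by unitary bundle maps covering diffeomorphisms of $Z$.
\end{definition}

A geometric Fourier bundle has the form $L^2(M/X;V)$, for a fibration $M\to X$ and a twisted bundle $V$ of finite rank on $M$. For any Fourier bundle the canonical transformations of the $F_{ab}$ form a true cocycle. They define a bundle $\Sigma\to X$ of symplectic cones with fibre $T^*Z\setminus0$, and a bundle $S=\Sigma/\R_+$ with compact fibres.

Conjugation by the $F_{ab}$ defines a bundle of filtered algebras with fibre $\Psi^{\Z}(Z;V)$. Every pseudodifferential algebra bundle of \cite{MM} arises in this way. Indeed, it is shown there, extending a theorem of Duistermaat and Singer \cite{DS}, that the structure group reduces to the invertible Fourier integral operators of order zero modulo $\C^*$. Choose lifts $F_{ab}$ of the transition maps. After rescaling them we may assume that $|\theta_{abc}|=1$. For a partition of unity $\phi_b$, the operators $Q_a=\sum_b\phi_bF_{ba}^*F_{ba}$ are positive invertible pseudodifferential operators of order zero, and $F_{ab}^*Q_aF_{ab}=Q_b$. Hence the operators $Q_a^{1/2}F_{ab}Q_b^{-1/2}$ are unitary, and they define an isomorphic algebra bundle.

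\subsection{Semiclassical operators}

Fix a quantization map $\Op$, from scalar symbols on $T^*Z$ to operators on $L^2(Z;V)$, by patching Weyl quantizations, with $\Op(1)=1$ and $\Op(\bar f)=\Op(f)^*$. For a smooth function $f$ which is constant outside a compact set, and $0<h\le1$, let $\Op_h(f)$ be the quantization of $f(z,h\zeta)$. Estimates are in operator norm as $h\to0$, and are uniform for compact families of data. The semiclassical calculus \cite{Zw} gives
\begin{equation}\label{product}
\Op_h(f)\Op_h(f')=\Op_h(ff')+O(h),\qquad \|\Op_h(f)\|\le\sup|f|+o(1).
\end{equation}
A change of quantization changes $\Op_h(f)$ by $O(h)$. If $f$ is real and $k\in C_c^\infty(\R)$, then
\begin{equation}\label{functional}
A_h=A_h^*=\Op_h(f)+O(h)\quad\Longrightarrow\quad k(A_h)=\Op_h(k\circ f)+O(h).
\end{equation}
To see this, note that the $t$--derivative of $e^{-itA_h}\Op_h(e^{itf})$ is $O(h\langle t\rangle^m)$ for some $m$, and use Fourier inversion.

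Suppose that $f$ vanishes near the zero section. Then $h^{-1}f(z,h\zeta)$ is bounded in the symbol class $S^1_{1,0}$. If $F$ is a Fourier integral operator of order zero associated to $\chi$, and $Q$ is pseudodifferential of order $-1$, the ordinary calculus and Egorov's theorem therefore give
\begin{equation}\label{egorov}
F\Op_h(f)=\Op_h(f\circ\chi^{-1})F+O(h),\qquad Q\Op_h(f)=O(h).
\end{equation}
The first formula extends to $f$ which are constant near the zero section, and to all $f$ if $F$ is induced by a bundle map. So a partition of unity on $X$ defines $\Op_h(f)$ on a Fourier bundle, for $f$ on $\Sigma$ which is constant near zero and near infinity. It agrees with the local quantizations up to $O(h)$. On a geometric bundle the same holds for all $f$ on $T^*(M/X)$ which are constant near infinity.

\subsection{The symbol bundle}\label{symbol}

Choose coordinates on $Z$ and a unitary frame of $V$. For $\rho=(z,\zeta)$ and a Schwartz function $\varphi$ on $\R^n$ with values in $V_z$, define the wave packet
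\[
(U_{\rho,h}\varphi)(y)=h^{-n/4}e^{i\zeta\cdot(y-z)/h}\,\varphi\bigl((y-z)/\sqrt h\bigr),
\]
multiplied by a cutoff equal to $1$ near $z$. Write $l^\W$ for the Weyl quantization, with $h=1$, of a linear form $l$. Taylor's formula gives
\begin{equation}\label{taylor}
\Op_h(f)U_{\rho,h}\varphi=U_{\rho,h}\bigl(f(\rho)+\sqrt h\,(df_\rho)^\W\bigr)\varphi+O(h).
\end{equation}
Similarly, if $\zeta\ne0$ and $Q$ is pseudodifferential of order zero with principal symbol $\sigma(Q)$, then $QU_{\rho,h}\varphi=U_{\rho,h}\sigma(Q)(\rho)\varphi+o(1)$. The next lemma is a form of the familiar description of the principal symbol by symplectic spinors; compare \cite{BdMG}.

\begin{lemma}\label{packet}
Let $F$ be a Fourier integral operator of order zero associated to $\chi$, and let $\rho$ lie off the zero section. There is a unique bounded operator $\sigma_F(\rho)$ such that
\[
\|FU_{\rho,h}\varphi-U_{\chi(\rho),h}\sigma_F(\rho)\varphi\|\longrightarrow0 .
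\]
It has the form $\mu\otimes s$, where $s$ is a matrix with $s^*s=\sigma(F^*F)(\rho)$ and $\mu$ is a unitary operator on $L^2(\R^n)$, preserving Schwartz space, with $\mu\,l^\W\mu^{-1}=(l\circ d\chi_\rho^{-1})^\W$. It depends continuously on $\rho$ and on parameters, and the convergence is locally uniform. If $F$ is induced by a bundle map covering a diffeomorphism, the same holds for all $\rho$.
\end{lemma}

\begin{proof}
Write $\chi(\rho)=(z',\zeta')$. If $Fu=\mathsf g\,|\det\kappa'|^{1/2}\,u\circ\kappa$, for a matrix function $\mathsf g$ and a diffeomorphism $\kappa$, Taylor expansion at $z'$ gives the result, with
\begin{equation}\label{point}
(\sigma_F(\rho)\varphi)(v)=\mathsf g(z')\,|\det\kappa'(z')|^{1/2}\,e^{i\zeta\cdot\kappa''(z')(v,v)/2}\,\varphi(\kappa'(z')v).
\end{equation}
In particular we are free to change coordinates and frames.

In general we may compose $F$ with a microlocal cutoff near the ray through $\rho$. We may also discard smoothing operators, since wave packets tend weakly to zero. By \cite[Proposition 25.3.3]{Ho}, in suitable coordinates we then have
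\[
Fu(y)=(2\pi)^{-n}\int e^{i\Psi(y,\eta)}a(y,\eta)\hat u(\eta)\,d\eta .
\]
Here $\Psi$ is homogeneous of degree one in $\eta$, $\chi(\Psi_\eta,\eta)=(y,\Psi_y)$, and $a$ has order zero, with leading term $a_0$. Put $u=U_{\rho,h}\varphi$, $y=z'+\sqrt h\,v$ and $\eta=\zeta/h+\xi/\sqrt h$. Up to $O(h^\infty)$, the function $h^{n/4}Fu$ becomes the integral of $(2\pi)^{-n}a\,\hat\varphi(\xi)\,d\xi$ against the exponential of $i$ times
\[
h^{-1}\bigl(\Psi(z'+\sqrt h\,v,\zeta+\sqrt h\,\xi)-z\cdot(\zeta+\sqrt h\,\xi)\bigr)
=\zeta'\cdot v/\sqrt h+\Psi_2(v,\xi)+o(1).
\]
Here $\Psi_2$ is the quadratic part of $\Psi$ at $(z',\zeta)$. The constant term vanishes by Euler's identity $\Psi(z',\zeta)=z\cdot\zeta$. By dominated convergence $U_{\chi(\rho),h}^*FU_{\rho,h}\varphi$ tends, locally uniformly in $v$, to $(\mu\otimes s)\varphi$, where
\[
\mu\varphi(v)=\frac{|\det\Psi_{y\eta}|^{1/2}}{(2\pi)^n}\int e^{i\Psi_2(v,\xi)}\hat\varphi(\xi)\,d\xi,
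\qquad s=\frac{a_0(z',\zeta)}{|\det\Psi_{y\eta}|^{1/2}} .
\]
This $\mu$ is a metaplectic operator for $d\chi_\rho$, and $s^*s$ is the principal symbol of $F^*F$. Thus $\|FU_{\rho,h}\varphi\|\to\|(\mu\otimes s)\varphi\|$, which turns the weak convergence into norm convergence. The argument applies along any convergent sequence of data, and this gives the uniformity.
\end{proof}

By uniqueness, $\sigma_F$ is multiplicative in $F$.

Now let $J$ be a compatible complex structure on $T_\rho(T^*Z)$. In linear symplectic coordinates in which $J$ is standard,
\begin{equation}\label{oscillator}
(c^\W)^2=\sum_j(D_{z_j}^2+z_j^2-1)+2\deg\qquad\text{on }L^2(\R^n)\otimes\Lambda .
\end{equation}
The kernel is $\ell_\rho\otimes\Lambda^0$, where $\ell_\rho$ is the line of Gaussians annihilated by $l^\W$ for all $J$--antilinear $l$. On the orthogonal complement $(c^\W)^2\geq2$. For every linear form $l$ we have $\|l^\W v\|\le C(\|c^\W v\|+\|v\|)$.

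Given a Fourier bundle, choose a compatible complex structure $J$ on the vertical tangent bundle of $\Sigma$. By Lemma~\ref{packet}, the $\sigma_{F_{ab}}$ patch the spaces $\ell_\rho\otimes V_z$ into a twisted Hermitian bundle $E$ over $\Sigma$, of the same rank as $V$. We call it the \emph{symbol bundle}. For a geometric bundle we take $J$, and hence $E$, on the whole of $T^*(M/X)$. In that case \eqref{point} shows that evaluation of Gaussians at $v=0$, suitably normalized, identifies $E$ with the lift of $V$.

\section{The analytic index}\label{analytic}

Let $\cH^\pm$ be Fourier bundles for the same cocycle $\theta$. A \emph{projective elliptic family} $P\colon\cH^+\to\cH^-$ consists of smooth families $P_a$ of elliptic Fourier integral operators of order zero with
\[
P_aF^+_{ab}=F^-_{ab}P_b .
\]
Families of other orders reduce to this case on composition with a power of a positive elliptic pseudodifferential family. The canonical transformations of the $P_a$ fit together into a fibrewise homogeneous symplectic diffeomorphism $\chi\colon\Sigma^+\to\Sigma^-$.

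Composition with $P$ is an adjointable map of Hilbert modules over $C(X,\cK(\cH^+))$, from the sections of $\cK(\cH^+)$ to those of $\cK(\cH^+,\cH^-)$. The families $P^*P$ and $PP^*$ are pseudodifferential and elliptic, and parametrices for them can be patched by a partition of unity on $X$. So this map is invertible modulo compact operators. Its Fredholm index \cite{Bl} is the \emph{analytic index}
\[
\ind_a(P)\in K^0(X,\theta).
\]
If the kernels and cokernels form twisted bundles, it is their difference. In particular it agrees with the index of \cite{MMS1} in the setting of that paper.

Let $Q$ be a pseudodifferential family with principal symbol $\sigma(P^*P)^{-1/2}$. The homotopy $P(1-t+tQ)$ changes neither the analytic index nor the topological index defined below. We therefore assume from now on that
\begin{equation}\label{unitary}
P^*P-1\ \text{ and }\ PP^*-1\ \text{ have order }-1 .
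\end{equation}

\section{The topological index}\label{topological}

Suppose that we are in one of the two cases of the Introduction. In case (a) put $W^+=W^-=\Sigma$, and in case (b) put $W^\pm=T^*(M^\pm/X)$. Let $r$ be a positive smooth function on $\Sigma^+$, homogeneous of degree one.

Let $\gamma_\infty$ be a smooth function of $r$ which is $0$ for $r\le r_0$, is $1$ for $r\ge2r_0$, and has positive derivative in between. In case (b) put $\gamma_0=0$. In case (a) let $\gamma_0$ be a smooth function of $r$ which is $1$ for $r\le1$, is $0$ for $r\ge2$, and has negative derivative in between. Take $r_0$ so large that $\supp\gamma_0$ meets neither $\supp\gamma_\infty$ nor its image under $\chi$. Set
\[
\gamma_+=\gamma_0+\gamma_\infty\ \text{ on }W^+,\qquad
\gamma_-=\gamma_0+\gamma_\infty\circ\chi^{-1}\ \text{ on }W^- .
\]
Let $\tilde\chi\colon\{\gamma_+>0\}\to\{\gamma_->0\}$ be $\chi$ where $\gamma_\infty>0$ and the identity where $\gamma_0>0$. Choose compatible complex structures $J^\pm$ on the fibres of $W^\pm$ which correspond under $\tilde\chi$, and let $E^\pm$ be the resulting symbol bundles. Then $\sigma_P$ where $\gamma_\infty>0$, and the identity where $\gamma_0>0$, define a unitary isomorphism $E^+\to E^-$ covering $\tilde\chi$.

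With $\lambda_\pm=(u^2+\gamma_\pm^2)^{1/2}$, put
\begin{equation}\label{O}
\cO^\pm=\bigl\{(\rho,u)\in W^\pm\times\R:\ \pm u>-\tfrac18,\ \ \tfrac14<\lambda_\pm<\tfrac34\bigr\}.
\end{equation}
Where $|u|<\frac18$ we have $\gamma_\pm>0$ on $\cO^\pm$, so $\tilde\chi$ identifies these parts of $\cO^+$ and $\cO^-$. Gluing gives a Hausdorff manifold $\cO$ and a submersion
\[
\pi\colon\cO\longrightarrow X\times\R
\]
with symplectic fibres. Denote its vertical tangent bundle by $\sT$. The $J^\pm$ glue to a complex structure on $\sT$, and the $E^\pm$ glue to a twisted bundle $E_P$ on $\cO$.

The $\lambda_\pm$ glue to a proper function $\lambda\colon\cO\to(\frac14,\frac34)$. It has no critical points on the fibres over $X$, since $\lambda\,d\lambda=u\,du+\gamma_\pm d\gamma_\pm$. Thus
\[
N=\{\lambda=\tfrac12\}
\]
is a bundle of closed manifolds $\pi_N\colon N\to X$. Its halves $N\cap\{\pm u\ge0\}$ project homeomorphically onto $\{\gamma_\pm\le\frac12\}$. In case (b) these are the two coball bundles, glued by $\chi$. In case (a) they are two copies of $S\times[0,1]$, glued by the identity at one end and by $\chi$ at the other, so $N$ is the mapping torus of $\chi$.

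Using $d\lambda$ on the left and $du$ on the right, we have
\begin{equation}\label{stable}
T(N/X)\oplus\R\cong T(\cO/X)|_N\cong\sT|_N\oplus\R .
\end{equation}
This $K$--orients $\pi_N$. On the half $u>0$ the $K$--orientation is that of $J^+$, and on the half $u<0$ it is the opposite of that of $J^-$.

\begin{definition}
The \emph{topological index} of $P$ is $\ind_t(P)=(\pi_N)_![E_P|_N]\in K^0(X,\theta)$.
\end{definition}

Suppose that $P$ is pseudodifferential, so that $W^+=W^-=W$ and $\chi$ is the identity, and take $J^+=J^-$. There is then a symbol class $[\sigma(P)]\in K^0_c(W,\theta)$. It is given by the pair $(E^+,E^-)$, identified by the principal symbol near infinity and, in case (a), by the identity near $r=0$.

\begin{proposition}\label{pseudo}
If $P$ is pseudodifferential, then $\ind_t(P)$ is the image of $[\sigma(P)]$ under the Gysin map of $W\to X$.
\end{proposition}

\begin{proof}
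Here $N$ is the fibrewise boundary of $\{\lambda\le\frac12\}\subset W\times\R$. The $K$--orientation and the lift of $E^-$ both extend over this region, so $(\pi_N)_![E^-]=0$. The difference $[E_P]-[E^-]$ is trivialized on $N\cap\{u\le0\}$. It is the extension to $N$ of the class $[\sigma(P)]$ on the open set $N\cap\{u>0\}\cong\{\gamma_+<\frac12\}$.
\end{proof}

For a fibration, the Gysin map of $T^*(M/X)\to X$ is the topological index of \cite{MMS1}.

\section{The semiclassical index}\label{semiclassical}

In this section $Y$ is any manifold over $X$ and $\cH$ is a twisted bundle of infinite rank on $Y$. Let $\pi\colon\cO\to Y$ be a submersion with symplectic fibres, $J$ a compatible complex structure on its vertical tangent bundle $\sT$, and $E$ a twisted Hermitian bundle of finite rank on $\cO$.

A \emph{chart} over an open set $Y_i\subset Y$, lying over some $X_a$, consists of:
\begin{itemize}
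\item an identification of $\pi^{-1}(Y_i)$ with an open subset of $Y_i\times T^*Z_i$, symplectic on the fibres;
\item a unitary identification of $E_a$ with the bundle $\ell\otimes V_i$ of Section~\ref{symbol};
\item a bounded family $I_i\colon L^2(Z_i;V_i)\to(\cH_a)_y$, which together with its adjoint is strongly continuous in $(y,h)\in Y_i\times(0,1]$.
\end{itemize}

\begin{definition}
A \emph{quantization} is a finite collection of charts covering $Y$ such that, for $f\in C_c^\infty(\pi^{-1}(y))$ and $\rho\in\cO$, and uniformly for compact families of these,
\begin{align}
I_i^*I_i\Op_h(f)&=\Op_h(f)+O(h),\tag{Q1}\\
I_i\Op_h(f)I_i^*&=I_j\Op_h(f)I_j^*+O(h),\tag{Q2}\\
I_iU_{\rho,h}|_{E_\rho}&=I_jU_{\rho,h}|_{E_\rho}+o(1).\tag{Q3}
\end{align}
The last two conditions are imposed on overlaps, and compare sections of the untwisted bundles $\cK(\cH)$ and $\Hom(E,\cH)$.
\end{definition}

Given a quantization, and a partition of unity $\phi_i$ on $Y$, put
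\[
q_h(f)=\sum_i\phi_iI_i\Op_h(f)I_i^*\in\mathcal J:=C_0(Y,\cK(\cH)),\qquad f\in C_c^\infty(\cO).
\]
By (Q1), (Q2) and \eqref{product}, $q_h$ is multiplicative up to $O(h)$, and it extends to a $*$--homomorphism $q$ from $C_0(\cO)$ to $C_b((0,1],\mathcal J)/C_0((0,1],\mathcal J)$. Let $\cD$ be the algebra of pairs $(f,A)$ in which $A\in C_b((0,1],\mathcal J)$ lifts $q(f)$. There is an exact sequence of $C_0(Y)$--algebras
\[
0\longrightarrow C_0((0,1],\mathcal J)\longrightarrow\cD\longrightarrow C_0(\cO)\longrightarrow0 .
\]
The ideal is contractible. So evaluation at any fixed $h$ defines the \emph{semiclassical index}
\[
\ind_{sc}\colon K^*_c(\cO)\cong K_*(\cD)\longrightarrow K_c^*(Y,\theta).
\]
Pulling the sequence back along a map $Y'\to Y$ gives in the same way
\[
\ind_{sc}^{Y'}\colon K_c^*(Y'\times_Y\cO)\longrightarrow K_c^*(Y',\theta).
\]
These maps are induced by $C_0(Y')$--linear homomorphisms. They therefore commute with multiplication by $K$--classes from the base and with the Gysin maps \eqref{gysin}.

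We first evaluate them on the Thom class of the diagonal. Let $K\subset\cO$ be compact. For $\rho\in K$, let $w\in\sT_\rho$ be the geodesic normal coordinate at $\rho$ in the fibre of $\pi$ through $\rho$. It is defined for $|w|<4\epsilon_0$, for some uniform $\epsilon_0>0$. Choose smooth real functions $\eta$ and $m$ of $|w|$ with
\begin{gather*}
\eta=1\ \text{ for }|w|\le2\epsilon_0,\qquad \eta=0\ \text{ for }|w|\ge3\epsilon_0,\\
m=-1\ \text{ for }|w|\le\epsilon_0,\qquad m=1\ \text{ for }|w|\ge2\epsilon_0 .
\end{gather*}
Define a function on that fibre, with values in $\operatorname{End}\Lambda_\rho$, by
\[
b=\eta\,c(w)+m\eps
\]
on the ball and $b=\eps$ outside it. Since $(b+t\eps)^2=\eta^2|w|^2+(m+t)^2$, the function $b$ is invertible everywhere, and for each $t\geq0$ the function $b+t\eps$ is invertible away from $\rho$.

The negative eigenspace of $b$ is $\Lambda^{\rm ev}$ at $\rho$ and $\Lambda^{\rm odd}$ outside the ball, and radial transport from one to the other is $-c(w/|w|)$. Hence
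\[
\tau=[1_{<0}(b)]-[1_{<0}(\eps)]\in K^0_c(K\times_Y\cO)
\]
is the Thom class of the diagonal.

Extend $q_h$ by $q_h(1)=1$, and let $B=q_h(b)$. This is a self-adjoint operator on $\cH_{\pi(\rho)}\otimes\Lambda_\rho$, and $B-\eps$ is compact. For small $h$ it is invertible, and
\begin{equation}\label{taudef}
\ind_{sc}^K(\tau)=[1_{<0}(B)]-[1_{<0}(\eps)].
\end{equation}

By (Q1) and \eqref{taylor}, the maps $I_iU_{\rho,h}$ are isometric on $E_\rho$ up to $o(1)$. We have $b(\rho)=-\eps$ and $db_\rho=c$, and $c^\W$ annihilates $E_\rho\otimes\Lambda^0$. So \eqref{taylor} also gives
\[
(B+1)I_iU_{\rho,h}=O(h)\qquad\text{on }E_\rho\otimes\Lambda^0 .
\]
Patch these maps by a partition of unity on $K$. By (Q3) the result is still isometric up to $o(1)$, so for small $h$ it embeds $E|_K$ in $\cH\otimes\Lambda^0$. The orthogonal projection $\Pi$ onto its range satisfies
\begin{equation}\label{Pi}
[\Pi]=[E|_K],\qquad\eps\Pi=\Pi,\qquad(B+1)\Pi=O(h).
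\end{equation}

\begin{lemma}\label{gap}
There is $c_0>0$ such that, for all small $h$, all $\rho\in K$ and all $t\ge0$,
\[
\|(B+t\eps)\Phi\|\ge c_0\sqrt h\,\|\Phi\|\qquad\text{whenever }\Pi\Phi=0 .
\]
\end{lemma}

\begin{proof}
If not, there is a sequence of data, whose index we suppress, with $h\to0$, $\|\Phi\|=1$, $\Pi\Phi=0$ and
\[
(B+t\eps)\Phi=o(\sqrt h).
\]
The numbers $t$ are bounded because $B$ is. We may assume that the points $\rho$ converge, so that one chart $I$ and one coordinate patch of $Z$ serve for all of them. Let $\kappa$ be a cutoff for that patch, equal to $1$ near the base points of the $\rho$.

Let $x=(x_1,\dots,x_{2n})$ be the canonical coordinates, translated so as to vanish at $\rho$. Then $w=x+O(|x|^2)$. Fix a small $\delta>0$, and cutoffs $p,p_1$ with values in $[0,1]$ and support in $|x|<\delta$, such that $p=1$ near $x=0$ and $p_1=1$ on $\supp p$. Below, the constants $C$ are independent of $\delta$, while the $O$ and $o$ terms may depend on it.

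The function $(1-p)(b+t\eps)^{-1}$ is smooth and is constant outside a compact set. Applying its quantization to $(B+t\eps)\Phi$ gives $\Phi=q_h(p)\Phi+o(\sqrt h)$. Let $\Op_h^\W$ be the Weyl quantization on $\R^n$ and put $v=\Op_h^\W(p)\kappa I^*\Phi$. Then
\begin{equation}\label{v}
\|v\|\le C,\qquad I\kappa v=\Phi+o(1).
\end{equation}

On $\supp p$ we can write
\[
b+t\eps=c(x)+(t-1)\eps+\sum_jp_1g_jx_j ,
\]
with smooth matrix functions $g_j$ satisfying $|p_1g_j|\le C\delta$. Put $D=\Op_h^\W(c(x))$. By the product formula and (Q1),
\begin{align*}
\Bigl(D+(t-1)\eps+\sum_j\Op^\W_h(p_1g_j)\Op_h^\W(x_j)\Bigr)v
&=\Op_h^\W\bigl(p(b+t\eps)\bigr)\kappa I^*\Phi+O(h)\\
&=\Op_h^\W(p)\kappa I^*(B+t\eps)\Phi+O(h),
\end{align*}
and this is $o(\sqrt h)$.

After translation and rescaling, $D$ is $\sqrt h\,c^\W$. So \eqref{oscillator} gives $\|\Op_h^\W(x_j)v\|\le C(\|Dv\|+\sqrt h)$. Since $D$ anticommutes with $\eps$,
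\[
\|Dv\|\le\|(D+(t-1)\eps)v\|\le(C\delta+o(1))(\|Dv\|+\sqrt h)+o(\sqrt h).
\]
If $\delta$ is small it follows that, eventually, $\|Dv\|\le C\delta\sqrt h$. By \eqref{oscillator} again, $v$ lies within $C\delta$ of $\ker D$. Up to the cutoff, this kernel is $U_{\rho,h}(E_\rho\otimes\Lambda^0)$. By \eqref{v} and (Q3), $\Phi$ then lies within $C\delta+o(1)$ of the range of $\Pi$. For small $\delta$ this contradicts $\Pi\Phi=0$.
\end{proof}

\begin{proposition}\label{diagonal}
$\ind_{sc}^K(\tau)=[E|_K]$.
\end{proposition}

\begin{proof}
Fix a small $h$, and for $0\le t\le\infty$ put
\[
B_t=-\Pi+(1-\Pi)\frac{B+t\eps}{1+t}(1-\Pi).
\]
By \eqref{Pi}, $\Pi(B+t\eps)(1-\Pi)=O(h)$ uniformly in $t$. Lemma~\ref{gap} therefore shows that each $B_t$ is invertible, and that $\|B_0^{-1}\|\le Ch^{-1/2}$. Since $B-B_0=O(h)$, the segment from $B$ to $B_0$ also consists of invertible operators. We have thus joined $B$ to $B_\infty=\eps-2\Pi$ by a norm continuous path of invertible self-adjoint compact perturbations of $\eps$, over $K$. So the class \eqref{taudef} is $[\Pi]$.
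\end{proof}

\begin{thm}\label{sc}
For any quantization and any $\alpha\in K^*_c(\cO)$,
\[
\ind_{sc}(\alpha)=\pi_!(\alpha\cdot E)\in K_c^*(Y,\theta).
\]
\end{thm}

\begin{proof}
The class $\alpha$ is the extension of a class $\alpha'$ on an open set $\cO'$ with compact closure $K$. Let $\pi'$ be the restriction of $\pi$ to $\cO'$. Let $\Delta\colon\cO'\to\cO'\times_Y\cO$ be the diagonal and $p_2$ the projection to the second factor, $K$--oriented by pull-back from $\pi'$.

The two factors give identifications of the normal bundle of $\Delta$ with $\sT$. They differ by $-1$, which is homotopic to the identity on a complex bundle. Hence $\Delta_!\alpha'=\alpha'\cdot\tau$. Also $(p_2)_!\Delta_!\alpha'=\alpha$, by functoriality. The map $(p_2)_!$ is \eqref{gysin} for $\pi'$ and the algebra $C_0(\cO)$. Naturality and Proposition~\ref{diagonal} now give
\[
\ind_{sc}(\alpha)=\pi'_!\ind_{sc}^{\cO'}(\alpha'\cdot\tau)
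=\pi'_!\bigl(\alpha'\cdot\ind_{sc}^K(\tau)\bigr)=\pi_!(\alpha\cdot E).\qedhere
\]
\end{proof}

\begin{remark}
The proof is unchanged if $\alpha$ is allowed a second, arbitrary, twisting pulled back from $Y$. For $\cO=T^*(M/X)$ and $\theta=1$, this gives a semiclassical form of the theorem of \cite{CRW} for fibrations.
\end{remark}

\section{Proof of the index theorem in twisted $K$--theory}\label{proof}

We return to the family $P$ and the notation of Section~\ref{topological}. Put $Y=X\times\R$ and $\cH=\cH^+\oplus\cH^-$, and define
\[
G=\Op_h(\gamma_0)+P\Op_h(\gamma_\infty),\qquad
A=\begin{pmatrix}u&G^*\\G&-u\end{pmatrix},\quad u\in\R .
\]
The first term of $G$ is present only in case (a), where it makes sense because $\cH^+=\cH^-$. In case (a) the functions $\gamma_0$ and $\gamma_\infty$ are constant near the zero section, so only the quantization available on a general Fourier bundle is used.

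For each $h$ the difference $G-P$ is a compact section, norm continuous in $h$. Thus $A^2=u^2+1$ modulo compact operators, and $A^2\ge u^2$. With $g$ as in \eqref{g}, it follows that $g(A)\in C_0(Y,\cK(\cH))$. The matrix $A$ is the standard representative of the product of the Fredholm operator $G$ with the odd class defined by multiplication by $u$; see \cite[Sections 17, 18]{Bl}. The shift from $A$ to $A-\frac12$ is a homotopy through self-adjoint Fredholm families which are invertible for $|u|\ge1$. Passing to unitaries by the exponential map, we obtain
\begin{equation}\label{flow}
[1+g(A)]=\ind_a(P)\times\mathbf t\in K^1_c(X\times\R,\theta).
\end{equation}

\begin{proposition}\label{quantize}
The manifold $\cO$ of \eqref{O}, with the bundle $E_P$, has a quantization for which $g(A)=q_h(g\circ\lambda)+O(h)$.
\end{proposition}

\begin{proof}
By \eqref{product}, \eqref{egorov}, \eqref{unitary} and the conditions on the supports of $\gamma_0$ and $\gamma_\infty$,
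\[
G^*G=\Op_h(\gamma_+^2)+O(h),\qquad GG^*=\Op_h(\gamma_-^2)+O(h).
\]
Put $R_+=(u^2+G^*G)^{1/2}$ and $R_-=(u^2+GG^*)^{1/2}$. Then \eqref{functional} gives
\begin{equation}\label{R}
k(R_\pm)=\Op_h(k\circ\lambda_\pm)+O(h),\qquad k\in C_c^\infty((0,\infty)),
\end{equation}
where $k$ may depend smoothly on $u$.

Let $\nu\in C_c^\infty((\frac15,\frac45))$ be real and equal to $1$ on $[\frac14,\frac34]$. For $\pm u>-\frac18$ put $k_\pm(t)=\nu(t)(2t(t\pm u))^{-1/2}$, and define
\[
I_+=\begin{pmatrix}R_++u\\G\end{pmatrix}k_+(R_+),\qquad
I_-=\begin{pmatrix}G^*\\R_--u\end{pmatrix}k_-(R_-).
\]
These map $\cH^\pm$ to $\cH$. We use them as charts over the sets $X_a\times\{\pm u>-\frac18\}$, with $\cO$ identified with $\cO^\pm$ and $E_P$ with $E^\pm$.

From $G^*G=R_+^2-u^2$, $GG^*=R_-^2-u^2$ and $GR_+=R_-G$ we get the exact identities
\begin{equation}\label{exact}
I_\pm^*I_\pm=\nu(R_\pm)^2,\qquad
I_\pm g(R_\pm)I_\pm^*=\frac{g(|A|)}{2|A|}(|A|+A)=g(A).
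\end{equation}
The first identity and \eqref{R} give (Q1). For two charts with the same sign, (Q2) and (Q3) follow from \eqref{egorov} and Lemma~\ref{packet} applied to the $F^\pm_{ab}$. Here we use that in case (a) the sets $\cO^\pm$ avoid the zero section, while in case (b) the $F_{ab}^\pm$ are induced by bundle maps.

It remains to compare the two signs, for $|u|<\frac18$. Let $\tilde\nu\in C_c^\infty((\frac16,\frac56))$ be equal to $1$ on $\supp\nu$, and put $j(t)=\tilde\nu(t)(t^2-u^2)^{-1/2}$. The identities $(t^2-u^2)k_-j=(t+u)k_+$ and $(t-u)k_-j=k_+$ show that
\[
I_+=I_-\,G\,j(R_+).
\]
On this part of $\cO^+$ we have $\gamma_+\cdot j(\lambda_+)=1$, and it is the disjoint union of the open sets where $\gamma_\infty>0$ and where $\gamma_0>0$. By \eqref{R},
\[
I_+\Op_h(f)=
\begin{cases}
I_-P\Op_h(f)+O(h)&\text{if }\gamma_\infty>0\text{ on }\supp f,\\
I_-\Op_h(f)+O(h)&\text{if }\gamma_0>0\text{ on }\supp f .
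\end{cases}
\]
This formula and its adjoint, with \eqref{egorov} and \eqref{unitary}, give (Q2), because $\cO$ was glued by $\tilde\chi$. Applying it to wave packets at $\rho$, with $f(\rho)=1$, and using Lemma~\ref{packet} gives (Q3), because $E_P$ was glued by $\sigma_P$ and the identity.

Finally, $g\circ\lambda$ has compact support in $\cO$. By \eqref{R} and the second identity in \eqref{exact}, $g(A)=q_h(g\circ\lambda)+O(h)$.
\end{proof}

\begin{thm}[The index theorem]\label{main}
Let $X$ be a closed manifold, $\theta$ any twisting cocycle, and $P\colon\cH^+\to\cH^-$ a projective elliptic family of Fourier integral operators between Fourier bundles. Suppose that either $\cH^+=\cH^-$, or both $\cH^+$ and $\cH^-$ are geometric. Then
\[
\ind_a(P)=\ind_t(P)=(\pi_N)_![E_P|_N]\quad\text{in }K^0(X,\theta).
\]
\end{thm}

\begin{proof}
Let $\iota\colon N\to\cO$ be the inclusion. The proper submersion $\lambda$ identifies $\cO$, over $X$, with $N\times(\frac14,\frac34)$. So the unitary $1+g\circ\lambda$ represents $\iota_!1\in K^1_c(\cO)$. By Proposition~\ref{quantize}, the pair $(1+g\circ\lambda,\,1+g(A))$ is a unitary lift of it to the unitization of $\cD$. Now \eqref{flow} and Theorem~\ref{sc} give
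\[
\ind_a(P)\times\mathbf t=\ind_{sc}(\iota_!1)=\pi_!\iota_![E_P|_N].
\]
Apply the Gysin map of $X\times\R\to X$. The composite $K$--orientation of $N\to\cO\to X\times\R\to X$ is the one defined by \eqref{stable}, and the theorem follows.
\end{proof}

Together with Proposition~\ref{pseudo}, this gives the following.

\begin{corollary}\label{algebra}
For any pseudodifferential algebra bundle over $X$, and any elliptic matrix $P$ of sections of it, $\ind_a(P)$ is the image of $[\sigma(P)]$ under the Gysin map $K^0_c(\Sigma,\theta)\to K^0(X,\theta)$.
\end{corollary}

\begin{corollary}
If $P_0,P_1\colon\cH^+\to\cH^-$ are projective elliptic families between arbitrary Fourier bundles, associated to possibly different canonical transformations, then
\[
\ind_a(P_1)-\ind_a(P_0)=\ind_t(P_0^*P_1).
\]
\end{corollary}

\begin{proof}
Apply case (a) to $P_0^*P_1$ and use the additivity of the analytic index.
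\end{proof}

The hypothesis on $\cH^\pm$ in Theorem~\ref{main} cannot simply be removed.

\begin{example}
Take $\theta=1$. Let $\mathcal L$ be a non-trivial Hermitian line bundle on $X$ with cocycle $g_{ab}$, and let $\Pi_0$ be the orthogonal projection onto a non-zero smooth function in $L^2(Z)$. Put
\[
F^+_{ab}=1+(g_{ab}-1)\Pi_0,\qquad F^-_{ab}=1,\qquad P_a=1-\Pi_0 .
\]
This is a projective elliptic family of index $[\mathcal L]-1\ne0$. Modulo smoothing operators, all the data coincide with those of the identity map of the trivial bundle. So no formula in terms of symbols, even full symbols, holds for all pairs of Fourier bundles.
\end{example}

\section{The Chern character of the index}\label{chern}

Choose a connection and curving for $\theta$, with curvature $3$--form $H$. They determine a Chern character $\Ch_\theta$, with values in $H$--twisted de Rham cohomology, on $X$ and on every manifold over $X$. The twisted Riemann--Roch theorem \cite{CMW} states that $\Ch_\theta(\pi_!\alpha)$ is the fibre integral of the product of $\Ch_\theta(\alpha)$ and the Todd class of the $K$--orientation. By \eqref{stable}, the Todd class for $\pi_N$ is $\Td(\sT)$. Theorem~\ref{main} therefore has the following consequence.

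\begin{thm}[The cohomological formula]
Under the hypotheses of Theorem~\ref{main},
\[
\Ch_\theta(\ind_aP)=\int_{N/X}\Td(\sT)\,\Ch_\theta(E_P),
\]
where the fibres of $N$ carry the symplectic orientation on $\{u>0\}$ and its opposite on $\{u<0\}$.
\end{thm}

In case (b), $E_P$ is obtained by gluing the lifts of $V^+$ and $V^-$ along the cosphere bundle by the principal symbol of $P$. When $X$ is a point, this is the Atiyah--Weinstein formula.

\section{The twisting classes which occur}\label{classes}

By a \emph{lattice} we mean a local system of finitely generated free abelian groups on $X$, or equivalently an integral representation of $\Gamma=\pi_1(X)$. We write $L_\Q=L\otimes\Q$, and $\langle\,\cdot\,\rangle$ for the map on cohomology induced by the pairing of $L^*$ and $L$.

\begin{thm}\label{range}
For a closed connected manifold $X$ and $\Theta\in H^3(X;\Z)$ the following are equivalent.
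\begin{enumerate}
\item $\Theta$ is the class of a Fourier bundle, that is, the Dixmier--Douady class of a pseudodifferential algebra bundle.
\item $\Theta$ lifts to a torsion class on some fibre bundle over $X$ whose fibre is a non-empty closed manifold.
\item There are a lattice $L$, classes $\alpha\in H^1(X;L^*)$ and $\beta\in H^2(X;L)$, and an integer $m\ge1$ such that $m\Theta=\langle\alpha\cup\beta\rangle$.
\item $\Theta$ is the class of a geometric Fourier bundle with $Z$ connected and $V$ of rank one.
\end{enumerate}
\end{thm}

The proof uses coefficients in which $X$ behaves as though it were simply connected. Let $\cR$ be the space of matrix coefficients of lattices, that is, of the functions
\[
\Gamma\ni k\longmapsto l(kv)\in\Q,\qquad v\in L_\Q,\ l\in L^*_\Q .
\]
Direct sums and tensor products show that $\cR$ is a commutative algebra. The group $\Gamma$ acts on it by $(\gamma f)(k)=f(k\gamma)$. As a module it is a directed union of submodules of the form $L_\Q$, since the image of a lattice in a rational representation is a lattice.

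\begin{lemma}\label{effacing}
We have $H^0(X;\cR)=\Q$ and $H^1(X;\cR)=0$. For each lattice $L$, the module $\cR\otimes L$ is isomorphic to $\cR\otimes L_0$, where $L_0$ is $L$ with the trivial action. The isomorphism is natural in $L$ and compatible with tensor products.
\end{lemma}

\begin{proof}
The invariant functions are the constants. Next, $H^1(X;\cR)=H^1(\Gamma;\cR)$; let $c\colon\Gamma\to\cR$ be a cocycle. Since $\Gamma$ is finitely generated, $c$ takes its values in an invariant lattice $L\subset\cR$. The formula $k(v,t)=(kv+tc(k),t)$ makes $L\oplus\Z$ a lattice, and $f(k)=c(k)(1)$ is one of its matrix coefficients. The cocycle identity gives
\[
(\gamma f-f)(k)=(k\,c(\gamma))(1)=c(\gamma)(k),
\]
so $c$ is a coboundary.

For the last statement, regard the elements of $\cR\otimes L$ as functions $f\colon\Gamma\to L_\Q$, and send $f$ to $k\mapsto kf(k)$. This map is equivariant. It is a bijection onto $\cR\otimes L_0$ because the matrix entries of $k$ and of $k^{-1}$ lie in $\cR$.
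\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
(1)$\Rightarrow$(2). The symbol bundle is a twisted bundle of some finite rank $k\geq1$ over $\Sigma$. Its determinant trivializes the lift of $\theta^k$. So $k\Theta$ lifts to zero on $\Sigma$, and hence on the homotopy equivalent bundle $S$.

(2)$\Rightarrow$(3). Let $M\to X$ be the bundle and $F$ its fibre. Consider its Serre spectral sequence with coefficients in the lift of $\cR$. Each $H^q(F;\Q)$ is of the form $L_\Q$. By Lemma~\ref{effacing} there is an isomorphism of algebras
\[
E_2^{p,q}\cong H^p(X;\cR)\otimes H^q(F;\Q),
\]
and $E_2^{1,q}=0$ for all $q$. In particular $E_3^{3,q}\subset E_2^{3,q}$, and $E_3^{0,q}\subset H^q(F;\Q)$.

Let $\bar\Theta\in H^3(X;\cR)$ be the image of $\Theta$. It lifts to zero on $M$, so $\bar\Theta\otimes1=d_3\xi$ for some $\xi\in E_3^{0,2}$. We now use the nilpotence argument familiar from the simply connected case (compare \cite{MS}). Since $F$ has finite dimension, there is a least $k\ge1$ with $\xi^k=0$. Then
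\[
0=d_3(\xi^k)=k\,\bar\Theta\otimes\xi^{k-1}\quad\text{in }E_3^{3,2k-2}\subset E_2^{3,2k-2},
\]
and so $\bar\Theta=0$.

As $X$ is a finite complex, its cohomology commutes with directed unions of coefficients. So $\Theta$ already vanishes in $H^3(X;L'_\Q)$ for some submodule $L'_\Q\subset\cR$ which contains the constants. The quotient $L'_\Q/\Q$ is of the form $L_\Q$. By the long exact sequence of
\[
0\longrightarrow\Q\longrightarrow L'_\Q\longrightarrow L_\Q\longrightarrow0,
\]
the rational class of $\Theta$ is the image of some $\beta\in H^2(X;L_\Q)$ under the connecting map. Up to sign, that map is the cup product with the class $\alpha\in H^1(X;L_\Q^*)$ of the extension. Clearing denominators and torsion gives (3).

(3)$\Rightarrow$(4). Let $\mathbb T=(L\otimes\R)/L$, a bundle of tori over $X$. The sheaf of smooth sections of $L\otimes\R$ is fine, so the $\mathbb T$--torsors are classified by $H^2(X;L)$. Let $M_1\to X$ be the torsor of class $\beta$. Its lift to $M_1$ has a section, so $\beta$ lifts to zero on $M_1$, and hence $\Theta$ lifts to a torsion class. By Serre's theorem \cite{Gr}, this is the Dixmier--Douady class of a principal $\mathrm{PU}(k)$--bundle $M\to M_1$, on whose total space it vanishes.

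The fibres of $M\to X$ are closed and connected. Since $\Theta$ lifts to zero, $M$ carries a twisted line bundle $V$. Over each contractible set $X_a$ the pair $(M,V_a)$ is a product, and its fibre is independent of $a$ up to isomorphism because $X$ is connected. Thus $L^2(M/X;V)$ is the required Fourier bundle.

(4)$\Rightarrow$(1) is immediate.
\end{proof}

Torsion classes, and the sums of ordinary products considered in \cite{MMS2}, are covered by (3) with trivial lattices. Non-trivial lattices give further classes.

\begin{corollary}
If $\pi_1(X)$ is finite, the Dixmier--Douady classes of pseudodifferential algebra bundles over $X$ are exactly the torsion classes. If $X$ is an oriented $3$--manifold with infinite fundamental group, every class occurs.
\end{corollary}

\begin{proof}
In the first case $H^1(X;L^*)$ is finite for every lattice, so (3) says that $\Theta$ is torsion. In the second, $X$ has a finite cover $X'$ with positive first Betti number, by geometrization and Agol's theorem; see \cite{AFW}. By Poincar\'e duality the generator of $H^3(X';\Z)$ is an ordinary product $\alpha\cup\beta$. It vanishes on the circle bundle of $\beta$, which is a fibre bundle over $X$ with compact fibres, so (2) holds.
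\end{proof}

In particular no non-zero class on a compact simply connected simple Lie group occurs, which confirms the expectation of \cite{MM}. On the other hand every class on $\R P^3\#\R P^3$ occurs, although $H^1(X;\Z)=0$ there and so all ordinary products vanish.

\end{document}
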